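\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\obc}{{\rm obc}}
\newcommand{\pbc}{{\rm pbc}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathsf{C}}

\title{The off-critical correlation function of the\\
one-dimensional Grid-Poisson matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the two-point spin correlation function of the Grid-Poisson
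Euclidean matching in the whole scaling region around the critical
density, for every cost exponent $p\ge1$, on a line and on a circle.
Finite-size scaling is proved, and the Laplace transform of the scaling
function is found exactly. For $p=2$ the answer involves Airy functions.
It shows that distant spins are anticorrelated, with correlation length
$2/t^2$ at density $1+t$. For $p=1$ the critical function on the circle
is elementary.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Place $L$ red points at $r_i=i-\frac12$, and $M$ independent uniform blue
points in $[0,L]$. A matching assigns to each point of the rarer colour a
distinct point of the other colour. Its cost is the sum of the $p$-th
powers of the lengths of the links. Lengths are measured on the segment
(\emph{open boundary conditions}) or on the circle of length $L$
(\emph{periodic boundary conditions}). We take $p\ge1$. At $p=1$ the
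optimum is degenerate \cite{ces}, and we select any optimal matching that
preserves the order of the points, in the sense of
Sections~\ref{s:open} and~\ref{s:per}.

The \emph{spin} $\sigma_i=\pm1$ is the direction from $r_i$ to its
optimal partner, and $\sigma_i=0$ if $r_i$ has no partner. Put
$t=M/L-1$, and let $G(r;L,t)$ be the average of $\sigma_i\sigma_{i+r}$
over $i$ and over the blue points. Boniolo, Caracciolo and Sportiello
\cite{bcs} proposed the scaling form
\begin{equation}\label{ansatz}
G(r;L,t)\simeq L^{\alpha}F\big(r/L,\;t\,L^{1/\nu}\big).
\end{equation}
At the critical point $t=0$ they obtained
\begin{equation}\label{old}
F_\obc(\tau,0)=\frac{1-\sqrt\tau}{1+\sqrt\tau}\quad(p>1),\qquad
F_\pbc(\tau,0)=\frac2\pi\arcsin\big(1-6\tau(1-\tau)\big)\quad(p=2).
\end{equation}
Their results for $t\ne0$, including $\nu=1.95\pm0.05$, were numerical.
They also asked how the function on the circle depends on $p$.

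Later work on correlations has remained at $t=0$. Caracciolo and Sicuro
\cite{cs} computed the covariance of the displacements on the circle for
$p\to\infty$, and gave a formula for the spins by treating the
displacements as Gaussian. Finite-size corrections and negative $p$ are
studied in \cite{cds}. For unequal numbers of points there are bounds and
approximate formulas for the cost \cite{alls,zso}. We know of no exact
result on $G$ at $t\neq0$. Here we find $F$ for all values of both its
arguments and all $p\ge1$.

\subsection{Considerations on the scaling region}

At $t=0$ the displacements converge to a Brownian bridge, shifted by a
constant on the circle. When $|t|\sqrt L\to h>0$, the matching must also
choose which points to leave out. The displacement becomes the difference
between a Brownian bridge from $0$ to $h$ and its best non-decreasing
approximation, so the Gaussian calculation behind (\ref{old}) no longer
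applies. We shall show instead that the correlations form a matrix
semigroup in $h$. Its generator follows from first-order perturbation
theory at criticality.

Several ideas are borrowed. The description of monotone approximation
through level sets is classical in isotonic regression \cite{bbbb}. For
$p=2$ the same problem solves the inviscid Burgers equation with Brownian
initial velocity. There, Carraro and Duchon \cite{cd} and Bertoin
\cite{ber} found that the inverse Lagrangian map has independent
increments (see also \cite{val}), and our semigroup is modelled on this
property. The use of Wiener--Hopf factorisation for integrals of Brownian
motion is well established \cite{ik}, as is the role of Airy functions
when the integrand is linear \cite{bur,lac,mrz}.

\subsection{Observables}\label{s:obs}

We shall prove that, for either sign of $t$,
\begin{equation}\label{limit}
G(r;L,t)\to F(\tau,h)\qquad\text{as}\quad L\to\infty,\quad
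r/L\to\tau\in[0,1),\quad |t|\sqrt L\to h\in[0,\infty),
\end{equation}
where $F=F_\obc$ or $F_\pbc$ is continuous. This is (\ref{ansatz}) with
$\alpha=0$ and $\nu=2$.

For rates $\theta_i>0$ write $\mu_i=\sqrt{2\theta_i}$, and let
$\gamma_\ell(h)=(2\pi\ell)^{-1/2}e^{-h^2/2\ell}$. The scaling functions
are determined by the Laplace transforms
\begin{align*}
\widehat F_\obc(h)&=\int_0^\infty\!\!\int_0^\infty
 e^{-\theta_1\ell_1-\theta_2\ell_2}\,\gamma_\ell(h)\,\ell_1\,
 F_\obc\Big(\frac{\ell_2}{\ell},\frac h{\sqrt\ell}\Big)\,d\ell_1d\ell_2,\\
\widehat F_\pbc(h)&=\int_0^\infty\!\!\int_0^\infty
 e^{-\theta_1\ell_1-\theta_2\ell_2}\,\gamma_\ell(h)\,
 F_\pbc\Big(\frac{\ell_2}{\ell},\frac h{\sqrt\ell}\Big)\,d\ell_1d\ell_2,
\qquad \ell=\ell_1+\ell_2 .
\end{align*}

The exponent $p$ enters through one function. For $\re\lambda\ge0$ let
$f$ be the bounded solution on $v\ge0$ of
\begin{equation}\label{ode}
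f''(v)=(\mu_i^2+2\lambda v^{p-1})f(v),\quad f(0)=1,
\qquad\text{and set}\quad m_i(\lambda)=-f'(0).
\end{equation}
Appendix~\ref{app} constructs non-negative random variables $Y_i$ and
$\Xi_{ij}$ such that, for $\lambda>0$,
\begin{align}
w_i(\lambda):=\E e^{-\lambda Y_i}
&=\exp\Big[-\frac1\pi\int_0^\infty\frac{\lambda\,d\omega}{\lambda^2+\omega^2}
 \log\frac{\re m_i(\mathrm i\omega)}{\mu_i}\Big],\label{wh}\\
\E e^{-\lambda\Xi_{ij}}&=\frac{m_i(\lambda)-m_j(\lambda)}{\mu_i-\mu_j}.
\label{xi}
\end{align}
With all variables independent, and primes denoting copies, define
\[
P_{ij}=\PP(Y_i>Y_j'),\qquad
H_{ijk}=\PP\big(0<Y_i-Y_j<Y_k'-Y_j'-\Xi_{jk}\big),
\]
together with $\Delta_{ij}=P_{ij}-\mu_j/(\mu_i+\mu_j)$ and
\begin{equation}\label{a12}
a_{12}=\frac{2}{\mu_1(\mu_2^2-\mu_1^2)}
-\frac{4P_{12}^2}{\mu_1\mu_2(\mu_2-\mu_1)}
+\frac{8H_{121}}{\mu_1\mu_2(\mu_1+\mu_2)} .
\end{equation}
Let $a_{21}$ be the same expression with the indices exchanged. Our main
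result (Propositions~\ref{p:obc} and~\ref{p:pbc}) is that, for all
$p\ge1$, $h\ge0$ and $\theta_1\ne\theta_2$,
\begin{align}
\widehat F_\obc(h)&=
\Big[\frac{2}{\mu_1^3(\mu_1+\mu_2)^2}+\frac{h\,a_{12}}{\mu_1}\Big]e^{-\mu_1h}
+\frac{4\Delta_{12}^2\,\big(e^{-\mu_1h}-e^{-\mu_2h}\big)}
      {\mu_1^2\mu_2(\mu_2-\mu_1)^2},\label{mainO}\\
\widehat F_\pbc(h)&=a_{12}\,e^{-\mu_1h}+a_{21}\,e^{-\mu_2h}.\label{mainP}
\end{align}
Proposition~\ref{p:airy} evaluates $P$ and $H$ for $p=2$.
Propositions~\ref{p:crit} and~\ref{p:tail} give results in real space,
at $h=0$ and for $h\to\infty$.

\section{Open boundary conditions}

\subsection{Properties of the optimal matching}\label{s:open}

We first describe the continuum problem. Given a continuous function $X$
on $[0,\ell]$ and a number $h\ge0$, call $A$ \emph{admissible} if it is
non-decreasing with values in $[0,h]$. We minimise
\[
\cE(A)=\int_0^\ell|X(s)-A(s)|^p\,ds
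\]
over admissible $A$.

Call $X$ \emph{rough} if $\{X=A\}$ has Lebesgue measure zero for every
non-decreasing $A$. Brownian paths and bridges, with any drift, are almost
surely rough. Indeed, at almost every $s\in\{X=A\}$ this set has density
one and $A$ is differentiable. Hence, for some integer $C$, the proportion
of $u\in(0,\delta)$ with $|X(s+u)-X(s)|\le Cu$ tends to $1$ as
$\delta\to0$. For fixed $s$ and $C$ this proportion tends to $0$ in mean,
so the event has probability zero, and Fubini's theorem gives the claim.

\begin{lemma}\label{l:stab}
Let $X$ be rough. Minimisers exist, and they all give the same function
$\sigma=\sgn(X-A)$ almost everywhere. Suppose that $X_n\to X$ uniformly,
that $A_n$ is non-decreasing and at uniform distance $o(1)$ from an
admissible function, and that $\cE(A_n)\to\min\cE$. Then
$\sgn(X_n-A_n)\to\sigma$ in $L^1$.
\end{lemma}

\begin{proof}
Existence follows from Helly's selection theorem. If two minimisers gave
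opposite signs on a set of positive measure, their average would have a
strictly lower cost, also when $p=1$. By Helly's theorem, every
subsequence of $A_n$ has a further subsequence converging almost
everywhere to a minimiser $A$. Since $X\ne A$ almost everywhere, the signs
converge along it.
\end{proof}

The spin can be read from the functions
\[
I_\lambda(s)=\int_0^s\psi\big(X(u)-\lambda\big)\,du,\qquad
\psi(x)=|x|^{p-1}\sgn x .
\]

\begin{lemma}\label{l:rule}
Let $X$ be rough, $A$ a minimiser, and $0<\lambda<h$. If
$\min_{[0,s]}I_\lambda<\min_{[s,\ell]}I_\lambda$, then $A(s)>\lambda$.
If $\min_{[0,s]}I_\lambda>\min_{[s,\ell]}I_\lambda$, then $A(s)<\lambda$.
\end{lemma}

\begin{proof}
For admissible $A$ let $c(\lambda)$ be the measure of $\{A\le\lambda\}$.
By Fubini's theorem,
\[
\cE(A)=\int_0^\ell|X-h|^p\,ds+p\int_0^hI_\lambda\big(c(\lambda)\big)\,d\lambda .
\]
For $\lambda<\lambda'$ the function $I_\lambda-I_{\lambda'}$ is
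non-decreasing. So the last minimum point of $I_\lambda$ is non-decreasing
in $\lambda$, and is an allowed choice of $c$. Therefore, for every
minimiser, $c(\lambda)$ is a minimum point of $I_\lambda$ for almost all
$\lambda$.

Now $I_\lambda$ is continuous in $\lambda$ for the uniform norm (at $p=1$,
because $X$ is rough). In the first case we thus find $\lambda'>\lambda$
with $c(\lambda')<s$, whence $A(s)>\lambda'$. In the second we find
$\lambda'<\lambda$ with $c(\lambda')>s$, whence $A(s)\le\lambda'$.
\end{proof}

\begin{prop}\label{p:limO}
The limit (\ref{limit}) holds on the line, with
\[
F_\obc(\tau,h)=\frac1{1-\tau}\,\E\int_0^{1-\tau}\sigma(s)\sigma(s+\tau)\,ds ,
\]
where $X$ is a Brownian bridge from $0$ to $h$ in unit time.
\end{prop}

\begin{proof}
Let $x_1<\dots<x_n$ be the points of the rarer colour and
$y_1<\dots<y_{n+k}$ the others, so that $k/\sqrt L\to h$. The optimal
matching preserves the order if $p>1$, and can be chosen to do so if $p=1$
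\cite[Proposition 2.1]{bcs}. It therefore joins $x_i$ to $y_{i+d_i}$, with
$0\le d_1\le\dots\le d_n\le k$.

The uniform quantile process converges to a standard Brownian bridge $B$
\cite{sw}. By Skorokhod's representation we may assume that the $j$-th
blue point is at $jL/M+\sqrt L\,B(j/M)+o(\sqrt L)$, uniformly in $j$. As
$B$ is uniformly continuous,
\begin{equation}\label{disp}
\frac{x_i-y_{i+d}}{\sqrt L}=X\Big(\frac in\Big)-\frac d{\sqrt L}+o(1),
\qquad X(s)=hs\pm B(s),
\end{equation}
uniformly in $i$ and in $|d|\le C\sqrt L$. The sign depends on which colour
is rarer, and does not affect the law of $X$.

Thus the cost divided by $nL^{p/2}$ is $\cE(A_L)+o(1)$, uniformly over
ordered matchings, where $A_L(s)=d_{\lceil ns\rceil}/\sqrt L$. Such step
functions approximate every admissible function in $L^p$. Hence
$\cE(A_L)\to\min\cE$ for the optimal matching, and by Lemma~\ref{l:stab}
the signs of (\ref{disp}) converge to $\sigma$ in $L^1$.

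Up to a global sign these are the spins. If $M<L$ we must also move them
by at most $k=o(L)$ sites and insert $k$ zeros. This does not change the
$L^1$ limit, as one sees by approximating $\sigma$ by continuous
functions. Bounded convergence gives (\ref{limit}). Since it holds along
all sequences, the limit is continuous in $(\tau,h)$.
\end{proof}

\subsection{A transfer matrix}\label{s:tm}

Let $\BB_h$ be the measure on paths obtained by choosing $\ell$ with weight
$\gamma_\ell(h)\,d\ell$, and then a Brownian bridge from $0$ to $h$ of
duration $\ell$. For three rates $\theta_1,\theta_2,\theta_3$, define an
upper triangular $3\times3$ matrix $Z(h)$ by
\begin{align*}
Z_{ii}&=\BB_h\big[e^{-\theta_i\ell}\big]=g_i(h),
\qquad\text{where}\quad g_i(x):=e^{-\mu_i|x|}/\mu_i,\\
Z_{i,i+1}&=\BB_h\Big[\int_0^\ell e^{-\theta_is-\theta_{i+1}(\ell-s)}\sigma(s)\,ds\Big],\\
Z_{13}&=\BB_h\Big[\iint_{0<s<u<\ell}
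 e^{-\theta_1s-\theta_2(u-s)-\theta_3(\ell-u)}\sigma(s)\sigma(u)\,ds\,du\Big].
\end{align*}
The entry $Z_{13}$ is the transform of the correlation at two given
positions. For $\theta_3=\theta_1$ it equals $\widehat F_\obc(h)$, by
Brownian scaling.

\begin{prop}\label{p:semi}
For $h,h'\ge0$ we have $Z(h+h')=Z(h)\,Z(0)^{-1}Z(h')$.
\end{prop}

\begin{proof}
We prove the identity for lattice walks and pass to the limit.

\emph{The discrete problem.} Take a walk of $n$ steps $\pm1$ from $0$ to
$k\ge0$, and let $v_j\in\mathbb Z+\frac12$ be the height of the midpoint of
step $j$. Put
\[
D(x)=|x+\tfrac12|^p-|x-\tfrac12|^p,\qquad
J_\lambda(i)=\sum_{j\le i}D(v_j-\lambda)\quad(\lambda\in\mathbb Z).
\]
The function $D$ is non-decreasing and has the sign of $x$. For a
non-decreasing sequence of half-integers $A_j\in[-\frac12,k+\frac12]$,
let $c_\lambda=\#\{j:A_j<\lambda\}$. Telescoping gives
\begin{equation}\label{tele}
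\sum_j|v_j-A_j|^p=\sum_j|v_j-k-\tfrac12|^p+\sum_{\lambda=0}^kJ_\lambda(c_\lambda).
\end{equation}
As in Lemma~\ref{l:rule}, we obtain an optimal $A$ by taking for the
\emph{cut} $c_\lambda$ the last minimum point of $J_\lambda$. Set
$\sigma_j=\sgn(v_j-A_j)$.

At time $c_\lambda$ the walk is at height $\lambda$. Indeed the preceding
step, if any, has its midpoint below $\lambda$, and the following step, if
any, has it above. In particular $c_\lambda=0$ forces $\lambda=0$, and
$c_\lambda=n$ forces $\lambda=k$.

\emph{Factorisation.} Say that a walk is \emph{$\lambda$-positive} if the
sum of $D(v_j-\lambda)$ over each non-empty initial segment is $>0$. Say
that it is \emph{$\lambda$-negative} if the sum over each final segment is
$\le0$. Then $c_\lambda$ is the unique time that splits the walk into a
$\lambda$-negative part followed by a $\lambda$-positive part. The cuts
therefore produce, in this order,
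\begin{itemize}
\item a $0$-negative walk from $0$ to $0$, possibly empty;
\item for each $\lambda=1,\dots,k$, a \emph{central piece}, that is, a walk
from $\lambda-1$ to $\lambda$ which is $(\lambda-1)$-positive and
$\lambda$-negative;
\item a $k$-positive walk from $k$ to $k$, possibly empty.
\end{itemize}
Conversely, positivity at a level implies positivity at all lower levels,
and negativity implies negativity at all higher levels. So any
concatenation of such pieces has its cuts exactly at the junctions, and
the decomposition is a bijection. The spins in a piece depend only on that
piece, and are unchanged when it is translated to another level.

Give step $j$ the matrix weight
$\frac12(e^{-\epsilon^2\Theta}+\epsilon^2\sigma_jN)$, where
$\Theta=\operatorname{diag}(\theta_1,\theta_2,\theta_3)$ and
$N=E_{12}+E_{23}$ in terms of matrix units. Give a walk the product of
these weights from left to right. Let $\cZ_k$ be the total weight of the
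walks from $0$ to $k$, and let $\mathsf L,\sC,\mathsf R$ be the total
weights of the three kinds of piece. These sums converge absolutely, and
are triangular with positive diagonal. The bijection gives
\begin{equation}\label{LCR}
\cZ_k=\mathsf L\,\sC^k\,\mathsf R,\qquad\text{hence}\qquad
\cZ_{k+k'}=\cZ_k\cZ_0^{-1}\cZ_{k'} .
\end{equation}

\emph{The limit.} Let $\epsilon\to0$ with $\epsilon k\to h$ and
$\epsilon^2n\to\ell$, and rescale heights by $\epsilon$ and times by
$\epsilon^2$. The walk conditioned to end at $k$ converges to the Brownian
bridge \cite{lig}, and its spins converge by Lemma~\ref{l:stab}. For
$n\equiv k\pmod2$, the probability of ending at $k$ is asymptotic to
$2\epsilon\gamma_\ell(h)$, and it is always at most $C/\sqrt{n+1}$.
Dominated convergence gives $\epsilon\cZ_k\to Z(h)$, and the claim follows
from (\ref{LCR}).
\end{proof}

\subsection{Analytical solution in the scaling region}

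It remains to expand $Z$ to first order at $h=0$. At that point $A=0$ and
$\sigma=\sgn X$. Thus $Z_{ii}(0)=1/\mu_i$, and $Z_{12}(0)=Z_{23}(0)=0$ by
symmetry. Parseval's identity gives
\begin{align}
Z_{13}(0)&=\iint g_1(x)\,g_2(y-x)\,g_3(y)\sgn(xy)\,dx\,dy
=\frac{4}{\pi\mu_1\mu_3}\int_{\mathbb R}\frac{k^2\,dk}{\prod_i(k^2+\mu_i^2)}
\nonumber\\
&=\frac4{\mu_1\mu_3(\mu_1+\mu_2)(\mu_2+\mu_3)(\mu_1+\mu_3)} .\label{Z0}
\end{align}

\begin{lemma}\label{l:der}
Let $\theta_2\notin\{\theta_1,\theta_3\}$. Then $Z$ has a right derivative
$Z'$ at $0$, with
\[
Z'_{ii}=-1,\qquad
Z'_{i,i+1}=-\frac{2\Delta_{i,i+1}}{\mu_i\mu_{i+1}},\qquad
Z'_{13}=-\frac{2(\Lambda_{123}+\Lambda_{321})}{\mu_1\mu_2\mu_3},
\]
where
\[
\Lambda_{ijk}=\frac2{\mu_j+\mu_k}
\Big[\frac{\mu_j(P_{ij}-P_{ik})}{\mu_j-\mu_k}-H_{ijk}\Big].
\]
\end{lemma}

\begin{proof}
Since $0\le A\le h$, almost everywhere
\[
\sigma(s)=\sgn X(s)-2\chi(s),\qquad
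\chi(s)=\mathbf 1\{0<X(s)<A(s)\}\le\mathbf 1\{0<X(s)<h\}.
\]
With the weights of $Z_{12}$, the value $X(s)$ has density
$g_1(x)g_2(h-x)$. With those of $Z_{13}$, the pair $(X(s),X(u))$ has
density $g_1(x)g_2(y-x)g_3(h-y)$.

\emph{Terms with no factor $\chi$, or with two.} In $Z_{12}$ the term
without $\chi$ has derivative
$\int g_1(x)e^{-\mu_2|x|}dx=2/[\mu_1(\mu_1+\mu_2)]$ at $0$. In $Z_{13}$ it
is an even $C^1$ function of $h$, and does not contribute. The term with
$\chi(s)\chi(u)$ is $O(h^2)$.

\emph{Terms with one factor $\chi(s)$.} Write $X(s)=hv$ with $0<v<1$,
which produces a factor $h\,dv$. By Lemma~\ref{l:rule}, $\chi(s)$ lies
between the indicators of
\[
\min_{[0,s]}I_{hv}<\min_{[s,\ell]}I_{hv}
\qquad\text{and}\qquad
\min_{[0,s]}I_{hv}\le\min_{[s,\ell]}I_{hv}.
\]
Given $s,\ell,v$, the path consists of two independent bridges $B^-,B^+$
from $0$ to $0$, plus a piecewise linear function of size at most $h$. As
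$h\to0$, $I_{hv}$ converges uniformly to the function $I_0$ of their
concatenation.

For a bridge $B$ put $Y(B)=-\min I_0$, and let $\check B$ be $B$ reversed
in time and in sign. In the limit the two minima lie below $I_0(s)$ by
$Y(\check B^-)$ and $Y(B^+)$. Under the probability
$\mu_ie^{-\theta_i\ell}\BB_0$, the variable $Y(B)$ has the law of $Y_i$,
which has no atoms (Appendix~\ref{app}). So ties have measure zero, and
both indicators tend to $\mathbf 1\{Y(\check B^-)>Y(B^+)\}$. The bound
$\gamma_s(hv)\gamma_{\ell-s}(h-hv)\le\gamma_s(0)\gamma_{\ell-s}(0)$
justifies dominated convergence.

The contribution to $Z'_{12}$ is therefore $-2P_{12}/(\mu_1\mu_2)$. This
gives the stated $Z'_{12}$, and likewise $Z'_{23}$. The contribution of
$\chi(s)\sgn X(u)$ to $Z'_{13}$ is $-2\Gamma/\mu_1$, where
\[
\Gamma=\BB_0\Big[\PP\big(Y_1>Y(B)\mid B\big)\int_0^\ell
e^{-\theta_2u-\theta_3(\ell-u)}\sgn B(u)\,du\Big].
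\]

\emph{Evaluation of $\Gamma$.} Write $\sgn B(u)=2\cdot\mathbf 1\{B(u)>0\}-1$,
and correspondingly $\Gamma=2\Gamma_+-\Gamma_0$. Integrating over $u$,
\[
\Gamma_0=\frac{P_{13}/\mu_3-P_{12}/\mu_2}{\theta_2-\theta_3}.
\]
For $\Gamma_+$, split $B$ at the ends of the positive excursion that
contains $u$. By Appendix~\ref{app} the three parts are independent, and
the total mass is $1/[\mu_2\mu_3(\mu_2+\mu_3)]$. On the first part $I_0$
has minimum $-Y_2$ and final value $Y_2'-Y_2$. It increases by $\Xi_{23}$
along the excursion. On the last part it goes down to $Y_3$ below its
starting value. Hence
\[
Y(B)=Y_2+\max(0,\,Y_3-Y_2'-\Xi_{23}),\qquad
\Gamma_+=\frac{P_{12}-H_{123}}{\mu_2\mu_3(\mu_2+\mu_3)} .
\]
Using $\theta_2-\theta_3=(\mu_2^2-\mu_3^2)/2$, we find
$\Gamma=\Lambda_{123}/(\mu_2\mu_3)$.

Finally, consider the term $\chi(u)\sgn X(s)$, in which the path is split
at $u$. Passing from $B^-$ to $\check B^-$ changes the sign at the marked
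time. Replacing $\{Y(\check B^-)>Y_3\}$ by its complement changes it back,
because the integral with no indicator vanishes. So this term is the
previous one with the indices $1$ and $3$ exchanged.
\end{proof}

A remark on triangular matrices will be used twice. If $U$ is upper
triangular with $U_{11}=U_{33}\ne U_{22}$, put
\[
\fa(U)=U_{13}+\frac{U_{12}U_{23}}{U_{11}-U_{22}} .
\]
Direct multiplication gives
$(U-U_{11})(U-U_{22})=(U_{11}-U_{22})\,\fa(U)E_{13}$. So $\fa(U)E_{13}$ is
the nilpotent part in the Jordan decomposition of $U$. Consequently
\begin{equation}\label{jordan}
\fa\big(f(U)\big)=f'(U_{11})\,\fa(U),\qquad \fa(V^{-1}UV)=\fa(U),
\end{equation}
for entire $f$ with $f(U_{11})\ne f(U_{22})$, and for invertible upper
triangular $V$ with $V_{11}=V_{33}$.

\begin{prop}\label{p:obc}
For every $p\ge1$ we have $Z(h)=Z(0)\,e^{hQ}$, where $Q=Z(0)^{-1}Z'$ is
given by (\ref{Z0}) and Lemma~\ref{l:der}. For $\theta_3=\theta_1$ we have
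$\fa(Q)=a_{12}$, and formula (\ref{mainO}) holds.
\end{prop}

\begin{proof}
By Proposition~\ref{p:semi}, $Z(0)^{-1}Z(h)$ is a semigroup. Its right
derivative at $0$ is $Q$, so it equals $e^{hQ}$. For $\theta_3=\theta_1$
we have $\Delta_{23}=-\Delta_{12}$, and
\[
Q_{ii}=-\mu_i,\qquad
Q_{12}Q_{23}=-\frac{4\Delta_{12}^2}{\mu_1\mu_2},\qquad
Q_{13}=\frac{2}{\mu_1(\mu_1+\mu_2)^2}-\frac{4\Lambda_{121}}{\mu_1\mu_2}.
\]
Substitute these in $\fa(Q)=Q_{13}+Q_{12}Q_{23}/(\mu_2-\mu_1)$, with
$P_{11}=\frac12$. The terms linear in $P_{12}$ cancel, and (\ref{a12})
remains. Next,
$(e^{hQ})_{i,i+1}=Q_{i,i+1}(e^{-\mu_1h}-e^{-\mu_2h})/(\mu_2-\mu_1)$, so
(\ref{jordan}) gives
\[
(e^{hQ})_{13}=h\,a_{12}\,e^{-\mu_1h}
-\frac{Q_{12}Q_{23}}{(\mu_2-\mu_1)^2}\big(e^{-\mu_1h}-e^{-\mu_2h}\big).
\]
Then $Z_{13}(h)=(e^{hQ})_{13}/\mu_1+Z_{13}(0)e^{-\mu_1h}$ is (\ref{mainO}).
\end{proof}

\subsection{The quadratic cost}

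For $p=2$, equation (\ref{ode}) is the Airy equation. Define
\begin{align*}
\cA_{ij}(x)&=e^{\frac23(\mu_j^3-\mu_i^3)x^3}\Ai(\mu_i^2x^2)\Ai(\mu_j^2x^2),\\
\cW_{ij}(x)&=e^{\frac23(\mu_j^3-\mu_i^3)x^3}
\big[\Ai(\mu_i^2x^2)\Ai'(\mu_j^2x^2)-\Ai'(\mu_i^2x^2)\Ai(\mu_j^2x^2)\big].
\end{align*}

\begin{prop}\label{p:airy}
For $p=2$,
\begin{align}
P_{12}&=6\sqrt{\mu_1\mu_2}\int_0^\infty\cA_{12}(x)\,dx
=\frac12+\frac1\pi\arctan\frac{\mu_2-\mu_1}{\sqrt{3\mu_1\mu_2}},\label{P2}\\
H_{123}&=\frac{36\,\mu_2\sqrt{\mu_1\mu_3}}{\mu_3-\mu_2}
\int_0^\infty\!\!\int_0^\infty
\frac{y^2\,\cA_{12}(x)\,\cW_{32}(y)}{x^3+y^3}\,dx\,dy .\label{H2}
\end{align}
\end{prop}

\begin{proof}
We first identify $w_i$, a Wiener--Hopf factor familiar from integrated
Brownian motion \cite{bur,lac}. Put $x=(2\lambda)^{-1/3}$, $z=\mu_i^2x^2$
and $\zeta=\frac23z^{3/2}=\mu_i^3/(3\lambda)$. The bounded solution of
(\ref{ode}) is $\Ai(z+v/x)/\Ai(z)$, so $m_i=-\Ai'(z)/(x\Ai(z))$. We claim
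that
\begin{equation}\label{wairy}
w_i(\lambda)=2\sqrt\pi\,z^{1/4}e^{\zeta}\Ai(z)
=\sqrt{2\zeta/\pi}\;e^\zeta K_{1/3}(\zeta).
\end{equation}
The right side is analytic and has no zeros for $\re\lambda\ge0$,
$\lambda\neq0$. It tends to $1$ at $0$, and behaves as a constant times
$\lambda^{-1/6}$ at infinity. For $\lambda=\mathrm i\omega$, $\omega>0$,
the number $\zeta$ is imaginary, and the constant Wronskian of the two
functions $r\mapsto\Ai(re^{\pm\mathrm i\pi/3})$ gives
\[
\re m_i(\mathrm i\omega)=\frac{(2\omega)^{1/3}}{4\pi|\Ai(z)|^2}.
\]
So on the imaginary axis the right side of (\ref{wairy}) has squared
modulus $\mu_i/\re m_i$. Poisson's formula for the logarithm of its
modulus is then exactly (\ref{wh}), which proves the claim.

We use two integrals \cite[6.627 and 6.621.3]{gr}:
\[
\int_0^\infty\frac{e^{-\zeta}K_{1/3}(\zeta)}{\sqrt\zeta\,(\zeta+b)}\,d\zeta
=\frac{2\pi e^bK_{1/3}(b)}{\sqrt b},\quad
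\int_0^\infty\zeta^{b-1}e^{-\zeta}K_{1/3}(\zeta)\,d\zeta
=\frac{\sqrt\pi\,\Gamma(b-\frac13)\Gamma(b+\frac13)}{2^b\,\Gamma(b+\frac12)}.
\]
The first says that $w_i$ is the Stieltjes transform of
$\rho_i=e^{-2\zeta}w_i/(2\pi)$. Hence $Y_i$ has density
$\int_0^\infty e^{-\lambda y}\rho_i(\lambda)\,d\lambda$, and for $u\ge0$
\[
\PP(Y_i-Y_j>u)=\int_0^\infty e^{-\lambda u}\rho_i\,w_j\,\frac{d\lambda}\lambda
=6\sqrt{\mu_i\mu_j}\int_0^\infty e^{-u/(2x^3)}\cA_{ij}(x)\,dx .
\]
At $u=0$ this is the first equality in (\ref{P2}). Applying it to both
differences in the definition of $H_{123}$ gives
\[
H_{123}=36\,\mu_2\sqrt{\mu_1\mu_3}\iint\cA_{12}(x)\,\cA_{32}(y)\,
\frac{y^3}{x^3+y^3}\;\E e^{-\Xi_{23}/(2y^3)}\,dx\,dy .
\]
At $\lambda=1/(2y^3)$ we have $(m_2-m_3)\cA_{32}=-\cW_{32}/y$. With
(\ref{xi}) this proves (\ref{H2}).

The second integral gives
\[
\E Y_i^s=\Gamma(s+1)\int_0^\infty\rho_i\,\lambda^{-s-1}d\lambda
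=\Big(\frac3{2\mu_i^3}\Big)^{s}\,
\frac{\Gamma(s+\frac16)\Gamma(s+\frac56)}{2\pi}.
\]
By the reflection formula, $\frac13\log\big(\mu_2^3Y_2/(\mu_1^3Y_1)\big)$
has characteristic function $\cosh(\pi k/3)/\cosh(\pi k)$. Its density is
therefore $\frac{\sqrt3}\pi\cosh(v/2)/(1+2\cosh v)$, and its distribution
function is
$\frac12+\frac1\pi\arctan\big(\frac2{\sqrt3}\sinh\frac v2\big)$. The value
at $v=\log(\mu_2/\mu_1)$ is $P_{12}$.
\end{proof}

\section{Periodic boundary conditions}

\subsection{Properties of the optimal matching}\label{s:per}

As in \cite{dss}, we unroll the circle, setting $x_{i+n}=x_i+L$ and
$y_{j+n+k}=y_j+L$. A matching, together with a choice of arcs, becomes an
injection $\pi:\mathbb Z\to\mathbb Z$ with $\pi(i+n)=\pi(i)+n+k$. Its cost
is $\sum_{i=1}^n|x_i-y_{\pi(i)}|^p$.

Suppose that $i<i'$ and $\pi(i)>\pi(i')$. Then $i\not\equiv i'\pmod n$,
and we can exchange the two images and all their translates. By convexity
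the cost does not increase, and it decreases if $p>1$. So for $p>1$ every
optimal $\pi$ is increasing. For $p=1$ an optimal $\pi$ of least quadratic
cost is increasing, and we select any increasing optimum.

In the continuum, extend $X$ by $X(s+\ell)=X(s)+h$. Now call $A$
admissible if it is non-decreasing and $A(s+\ell)=A(s)+h$. Admissible
functions of bounded cost are uniformly bounded on $[0,\ell]$, so
Lemma~\ref{l:stab} holds with the same proof.

\begin{prop}
The limit (\ref{limit}) holds on the circle, with
$F_\pbc(\tau,h)=\E\int_0^1\sigma(s)\sigma(s+\tau)\,ds$, where $X$ extends a
Brownian bridge from $0$ to $h$ in unit time.
\end{prop}

\begin{proof}
The sequence $d_i=\pi(i)-i$ is non-decreasing, and $d_{i+n}=d_i+k$.
Estimate (\ref{disp}) remains true, with $B$ extended periodically. The
choice $d_1=\dots=d_n=0$ has all links of length $O(\sqrt L)$. If
$|d_1|/\sqrt L$ were large, then all of $d_1,\dots,d_n$ would be large and
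of one sign, and every link would be longer than these. Hence the optimum
has $d_i=O(\sqrt L)$, and the proof of Proposition~\ref{p:limO} applies.
\end{proof}

\subsection{Analytical solution in the scaling region}

On the circle only central pieces occur, so the transfer matrix is the one
we already know.

\begin{prop}\label{p:pbc}
Formula (\ref{mainP}) holds for every $p\ge1$.
\end{prop}

\begin{proof}
By continuity we may assume $h>0$. Extend a walk from $0$ to $k\ge1$ by
$v_{j+n}=v_j+k$. For $\lambda\in\mathbb Z$ define $J_\lambda$ on
$\mathbb Z$ through its increments $D(v_j-\lambda)$. It tends to $+\infty$
in both directions, and its last minimum point satisfies
$c_{\lambda+k}=c_\lambda+n$. If another non-decreasing sequence of
half-integers with $A'_{j+n}=A'_j+k$ has cuts $c'_\lambda$, its excess cost
per period is
\[
\sum_{j=1}^n\sum_{\lambda\in\mathbb Z}D(v_j-\lambda)
\big(\mathbf 1\{j\le c'_\lambda\}-\mathbf 1\{j\le c_\lambda\}\big)
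=\sum_{\lambda=1}^k\big[J_\lambda(c'_\lambda)-J_\lambda(c_\lambda)\big]\ge0 .
\]
Here we used the invariance of the summand under
$(j,\lambda)\mapsto(j+n,\lambda+k)$. So the cuts $c_\lambda$ are optimal.
With the corresponding spins, set
\[
T_k=\epsilon^4\sum_{\text{walks}}2^{-n}\sum_{j=2}^n\sigma_1\sigma_j\,
e^{-\epsilon^2[\theta_2(j-2)+\theta_1(n-j)]}.
\]
By cyclic invariance we may average over the position of the first marked
step. The limit argument of Proposition~\ref{p:semi} then gives
$T_k/\epsilon\to\widehat F_\pbc(h)$ when $\epsilon k\to h$.

As before, the cuts give a bijection. A periodic walk corresponds to a
sequence of $k$ central pieces with a marked step, step $1$, in the first
piece. Take $\sC$ with rates $(\theta_1,\theta_2,\theta_1)$, denote by a
tilde the exchange of $\theta_1$ and $\theta_2$, and put
$\beta_i=\sC_{ii}$. Note that $\beta_1\ne\beta_2$. The second mark lies
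later in the first piece, or earlier in the first piece, or in another
piece. These three cases give
\[
T_k=\sC_{13}\beta_1^{k-1}+\widetilde\sC_{13}\beta_2^{k-1}
+\sC_{12}\sC_{23}\frac{\beta_1^{k-1}-\beta_2^{k-1}}{\beta_1-\beta_2}
=\beta_1^{k-1}\fa(\sC)+\beta_2^{k-1}\fa(\widetilde\sC).
\]
By (\ref{LCR}), $\cZ_0^{-1}\cZ_k=\mathsf R^{-1}\sC^k\mathsf R$. So
(\ref{jordan}) yields
\[
k\,T_k=\fa\big(\cZ_0^{-1}\cZ_k\big)
+\fa\big(\widetilde\cZ_0^{-1}\widetilde\cZ_k\big).
\]
In the limit,
$h\widehat F_\pbc(h)=\fa(e^{hQ})+\fa(e^{h\widetilde Q})
=h\,a_{12}e^{-\mu_1h}+h\,a_{21}e^{-\mu_2h}$.
\end{proof}

\subsection{Dependence on the exponent at criticality}

At $h=0$ there is a simpler expression, which answers the question raised
in \cite{bcs}.

\begin{prop}\label{p:crit}
For every $p\ge1$,
\begin{equation}\label{crit}
\widehat F_\pbc(0)=\frac2{\mu_1\mu_2(\mu_1+\mu_2)}
+\frac8{\pi(\mu_1^2-\mu_2^2)}\int_0^\infty
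\frac{\im\,[m_1(\mathrm i\omega)-m_2(\mathrm i\omega)]}
{\re m_1(\mathrm i\omega)\,\re m_2(\mathrm i\omega)}\,\frac{d\omega}\omega .
\end{equation}
For $p=1$ and $0<\tau\le\frac12$, the value
$F_\pbc(\tau,0)=F_\pbc(1-\tau,0)$ is
\begin{equation}\label{p1}
\frac2{\sqrt{1-\tau}}-1-\frac1\pi\left[10\arcsin\sqrt{\frac\tau{1-\tau}}
+\frac{2\sqrt{\tau(1-2\tau)}}{1-\tau}
-\frac4{\sqrt\tau}\arcsin\frac\tau{1-\tau}\right].
\end{equation}
\end{prop}

\begin{proof}
Now $X=B$, and $A$ is the constant $\lambda$ that solves $I_\lambda(1)=0$.
The field $\sigma$ is stationary, and $\sigma(0)=-\sgn I_0(1)$. Almost
surely
\[
1-\sigma(0)\sigma(\tau)=\big(\sigma(\tau)-\sigma(0)\big)\sgn\big(B(\tau)-B(0)\big).
\]
The reflection of the circle that exchanges $0$ and $\tau$ preserves the
law of $B$ modulo constants. So the two terms on the right have the same
mean, and
\begin{equation}\label{strad}
F_\pbc(\tau,0)=1-2\,\E\big[\sgn B(\tau)\sgn I_0(1)\big]=1-2\,\PP(|S|<\xi).
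\end{equation}
Here $\xi$ is the integral of $|\psi(B)|$ over the excursion that contains
$\tau$. The variable $S$ is the integral of $\psi(B)$ over the rest, and
it is symmetric given that excursion.

With the weights of $\widehat F_\pbc(0)$, the total mass is the first term
of (\ref{crit}). By Appendix~\ref{app}, $\xi$ has the law of $\Xi_{12}$,
and $S$ is independent of it, with characteristic function
$\phi(\omega)=\mu_1\mu_2/[\re m_1(\mathrm i\omega)\re m_2(\mathrm i\omega)]$.
Then (\ref{crit}) follows from the inversion formula
$\PP(|S|<\xi)=\frac2\pi\int_0^\infty\phi(\omega)\,\E\sin(\omega\xi)\,d\omega/\omega$.

For $p=1$ we use (\ref{strad}) directly. Let the excursion be $(x,1-y)$,
with length $z=1-x-y$. The pair $(x,y)$ has density
$(2\pi)^{-1}(xyz^3)^{-1/2}$ on $0<x<\tau$, $0<y<1-\tau$. By L\'evy's
theorem, the fraction of time that a bridge spends above zero is uniform.
So $S$ is the sum of independent uniform variables on $[-x,x]$ and
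$[-y,y]$, and
\[
\Pi:=\PP(|S|<z\mid x,y)=
\begin{cases}
z/\max(x,y)&\text{if }\max(x,y)>\frac12,\\
1&\text{if }z>\frac12,\\
1-(1-2z)^2/(4xy)&\text{otherwise.}
\end{cases}
\]
Put $f(x)=\int_0^{1-x}\Pi\,(xyz^3)^{-1/2}dy$. In the triangle $x+y<1$, the
condition $y>1-\tau$ implies $x<\tau$. Hence
\[
F_\pbc(\tau,0)=1-\frac1\pi\int_0^\tau f(x)\,dx+\frac1\pi\int_{1-\tau}^1f(x)\,dx .
\]
For $x>\frac12$ we get $f=\pi x^{-3/2}$. For $x<\frac12$, let
$\bar x=1-x$, $R=\sqrt{1-2x}$ and $\beta=\arcsin(x/\bar x)$. The
substitution $z=\bar x(1+\sin\vartheta)/2$ gives
\begin{align*}
\sqrt x\,f(x)&=\int_0^{\frac12-x}\frac{dz}{\sqrt{zy^3}}
+\int_{\frac12-x}^{\bar x}\frac{dz}{\sqrt{z^3y}}
-\frac1{4x}\int_{\frac12-x}^{\frac12}\frac{(1-2z)^2}{(yz)^{3/2}}\,dz\\
&=\frac{2R}{\bar x}+\frac2{\bar xR}
-\Big[\frac{2(x^2+\bar x^2)}{\bar x^2R}-\frac{2\beta}x\Big]
=\frac{2R}{\bar x^2}+\frac{2\beta}x .
\end{align*}
The bracket in (\ref{p1}) vanishes at $\tau=0$ and has derivative
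$f(\tau)$, which completes the proof.
\end{proof}

At antipodal points (\ref{p1}) equals $4\sqrt2-6=-0.343\ldots$, against
$-\frac13$ for $p=2$. This agrees with the weak dependence on $p$ seen in
\cite{bcs}. Near zero, (\ref{p1}) is
$1-\frac8\pi\sqrt\tau+\tau+O(\tau^{3/2})$. The Gaussian form
$\frac2\pi\arcsin(1-c\,\tau(1-\tau))$ has no linear term, so it fails at
$p=1$ for every $c$.

\subsection{The correlation length}

Finally we let $h\to\infty$, after the limit (\ref{limit}). The natural
distance is then $x=h^2\tau$, which is $t^2r$ in lattice units.

\begin{prop}\label{p:inf}
For $p\ge1$, the limit $G_\infty(x)=\lim_{h\to\infty}F_\pbc(x/h^2,h)$
exists, uniformly on bounded sets. For $q>0$,
\[
\int_0^\infty e^{-qx}G_\infty(x)\,dx=a_{12}
\qquad\text{with}\quad\mu_1=1,\quad\mu_2=\sqrt{1+2q}.
\]
\end{prop}

\begin{proof}
Rescale so that the period and the increment of $X$ over a period are both
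$h^2$. By rotation invariance,
$F_\pbc(x/h^2,h)=\E\int_0^1\sigma(s)\sigma(s+x)\,ds$. The event that
$|X(u)-u|\le C+|u|/2$ for all $u$ has probability close to $1$ for large
$C$, uniformly in large $h$. On this event, and for $s$ in a given bounded
interval, there is a deterministic $R$ such that
\[
\sup_{u\le-R}X(u)<X(s)<\inf_{u\ge R}X(u).
\]
A minimiser satisfies $\inf_{u\ge v}X(u)\le A(v)\le\sup_{u\le v}X(u)$,
since otherwise truncation by these two admissible functions would lower
the cost. So $A(-R)<X(s)<A(R)$.

For $h^2>2R$, the restriction of $A$ to $[-R,R]$ solves the open problem
with bounds $A(\pm R)$. By Lemma~\ref{l:rule}, applied after a shift,
$\sigma(s)$ indicates on which side of $s$ the function $I_{X(s)}$ attains
its minimum, unless there is a tie. This minimum is attained in $[-R,R]$.

On that interval $X$ converges in total variation to a two-sided Brownian
motion with unit drift. For the latter, the depths of the minima on the
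two sides of $s$ are independent copies of $Y_1$ with $\mu_1=1$
(Appendix~\ref{app}), so ties have probability zero. This proves the
convergence.

For $\theta_1=\frac12$ and $\theta_2=\frac12+q$,
\[
e^h\widehat F_\pbc(h)=\int_0^\infty e^{h-\ell/2}\gamma_\ell(h)\,d\ell
\int_0^\ell e^{-qx}F_\pbc\Big(\frac x\ell,\frac h{\sqrt\ell}\Big)dx .
\]
The measure in $\ell$ is a probability. Under it $\ell/h\to1$ in law, as
one sees from its Laplace transform. So the right side tends to
$\int_0^\infty e^{-qx}G_\infty\,dx$. By (\ref{mainP}), the left side tends
to $a_{12}$.
\end{proof}

For $p=2$ this transform can be inverted. With $\mu_1=1$ and $\mu_2=\mu$,
define
\[
\Phi(\mu)=72(1+\mu)\Big(\int_0^\infty\cA_{12}(u)\,du\Big)^2
+144\int_0^\infty\!\!\int_0^\infty
\frac{v^2\,\cA_{12}(u)\,\cW_{12}(v)}{u^3+v^3}\,du\,dv .
\]

\begin{prop}\label{p:tail}
For $p=2$ and $x>0$,
\begin{equation}\label{spec}
G_\infty(x)=-\frac2\pi\int_0^\infty
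\frac{\kappa\,\im\Phi(\mathrm i\kappa)}{1+\kappa^2}\,
e^{-(1+\kappa^2)x/2}\,d\kappa .
\end{equation}
As $x\to\infty$,
\begin{equation}\label{tail}
G_\infty(x)=-\frac{6\sqrt2}{\pi^{5/2}}\;\frac{e^{-x/2}}{x^{3/2}}\,
\big(1+O(1/x)\big).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{a12}), (\ref{P2}) and (\ref{H2}), the transform of $G_\infty$ is
$[1-\Phi(\sqrt{1+2q})]/q$, and $\Phi(1)=1$.

For $|\arg z|\le\pi$, the function $e^{\frac23z^{3/2}}\Ai(z)$ is bounded,
and $e^{\frac23z^{3/2}}\Ai'(z)=O(1+|z|^{1/4})$. Thus, for $\re\mu\ge0$,
\[
|\cA_{12}(u)|\le Ce^{-4u^3/3},\qquad
|\cW_{12}(v)|\le C(1+|\mu|^{1/2})(1+v^{1/2})\,e^{-4v^3/3}.
\]
So $\Phi$ is analytic for $\re\mu>0$, continuous up to the imaginary axis,
and $O(1+|\mu|)$. For arbitrary complex $\mu$ the same bounds hold with
the exponents multiplied by $1-|\mu|^3$. So $\Phi$ is also analytic for
$|\mu|<1$.

The transform therefore extends analytically to
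$\mathbb C\setminus(-\infty,-\frac12]$, where it is $O(|q|^{-1/2})$, and it
has continuous boundary values on the cut. Cauchy's formula writes it as
\[
-\frac1\pi\int_{1/2}^\infty
\frac{\im\Phi(\mathrm i\sqrt{2s-1})}{s\,(q+s)}\,ds .
\]
With $s=(1+\kappa^2)/2$, this is the Laplace transform of the right side
of (\ref{spec}), which proves that formula.

The functions $\cA_{12}$ and $\cW_{12}$ depend on $\mu$ only through
$\mu^2$ and $\mu^3$. Hence, by (\ref{P2}),
\[
\Phi'(0)=72\Big(\int_0^\infty\cA_{12}\,du\Big)^2\Big|_{\mu=0}
=\lim_{\mu\to0^+}\frac{2P_{12}^2}{\mu}=\frac6{\pi^2}.
\]
As $\Phi$ is real on the real axis,
$\im\Phi(\mathrm i\kappa)=6\kappa/\pi^2+O(\kappa^3)$. Watson's lemma
applied to (\ref{spec}) gives (\ref{tail}).
\end{proof}

In lattice units the correlation length is thus $2/t^2$. Since
$G_\infty(0)=1$ and (\ref{tail}) is negative, the function changes sign,
reaches a minimum, and returns to zero from below. This is the shape found
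numerically in \cite{bcs} for the larger values of $|t|\sqrt L$.

\section{Conclusions}

For every $p\ge1$, the spin correlation of the one-dimensional Grid-Poisson
matching obeys finite-size scaling with $\alpha=0$ and $\nu=2$, and the
scaling function is the same on the two sides of the critical density.
Its Laplace transform is (\ref{mainO}) on the line and (\ref{mainP}) on the
circle. The exponent enters only through the differential equation
(\ref{ode}). In real space we have obtained the critical function on the
circle for $p=1$, and the function at $h\to\infty$ for $p=2$.

The method rests on the convexity of the cost. It says nothing about
$p<1$, where the data of \cite{bcs} suggest $\alpha\approx-2(1-p)$ for $p$
close to $1$.

\appendix

\section{Brownian bridges and their excursions}\label{app}

We collect the standard facts used above, and deduce (\ref{wh}) and
(\ref{xi}) from them.

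\subsection{Excursions}

Let $\mathbf n$ be It\^o's measure on Brownian excursions, and $T$ the
duration of an excursion. We normalise $\mathbf n$ by
$\mathbf n(1-e^{-\theta_iT})=\mu_i$. The measure $\BB_0$ is the integral
over $l>0$ of the law of Brownian motion stopped when its local time at
zero reaches $l$ \cite[Chapters VI and XII]{ry}.

Consequently, under the probability $\mu_ie^{-\theta_i\ell}\BB_0$, the
excursions form a Poisson process of intensity $e^{-\theta_iT}\mathbf n$,
stopped at an independent exponential local time of rate $\mu_i$. By
Girsanov's theorem, this is also the law of Brownian motion with drift
$\mu_i$, up to its last zero.

For an excursion $e$, let $\xi=\int_0^T|e(s)|^{p-1}ds$. The Feynman--Kac
formula for excursions \cite{jpy} reads
\begin{equation}\label{fk}
\mathbf n\big(1-e^{-\theta_iT-\lambda\xi}\big)=m_i(\lambda),
\end{equation}
and it extends to $\re\lambda\ge0$.

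\subsection{The variables $Y_i$}

Under $\mu_ie^{-\theta_i\ell}\BB_0$, the function $I_0$, observed at the
zeros of the path and indexed by local time, is a symmetric L\'evy process
killed at rate $\mu_i$. By (\ref{fk}), its exponent is
$\re m_i(\mathrm i\omega)-\mu_i$. So $I_0(\ell)$ has characteristic
function $\mu_i/\re m_i(\mathrm i\omega)$.

As $I_0$ is monotone on each excursion, its minimum is the infimum of this
process. By the Wiener--Hopf factorisation \cite[Chapter VI]{levy} and
symmetry,
\[
Y_i=-\min I_0\qquad\text{and}\qquad Y_i'=I_0(\ell)-\min I_0
\]
are independent and have the same law. Equation (\ref{wh}) is the
Baxter--Donsker formula \cite{bd} for this law.

By Brownian scaling,
\[
\re m_i(\mathrm i\omega)\ge\mathbf n(1-\cos\omega\xi)-\mu_i
=c\,|\omega|^{1/(p+1)}-\mu_i
\]
with $c>0$. Thus the characteristic function of $Y_i'-Y_i$ vanishes at
infinity, and this difference has no atoms. An atom of $Y_i$ would give it
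an atom at $0$, so $Y_i$ has none.

\subsection{The variables $\Xi_{ij}$}

Weight a path and a time $u\in(0,\ell)$ by
$e^{-\theta_iu-\theta_j(\ell-u)}\BB_0(dB)\,du$. By the Palm formula for
the Poisson process of excursions, this measure is a product of three
factors. The path before the excursion containing $u$ has weight
$e^{-\theta_i\ell}\BB_0$, and the path after it has weight
$e^{-\theta_j\ell}\BB_0$. The excursion itself has weight
$(e^{-\theta_jT}-e^{-\theta_iT})\,\mathbf n/(\theta_i-\theta_j)$.

By (\ref{fk}), the integral of $e^{-\lambda\xi}$ against the last factor is
$2(m_i-m_j)/(\mu_i^2-\mu_j^2)$. Its mass is therefore $2/(\mu_i+\mu_j)$,
shared equally between the two signs. After normalisation, $\xi$ has the
Laplace transform (\ref{xi}).

\end{document}
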